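\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\NC}{NC}

\begin{document}

\title[Partial transpose of random quantum states]
{Partial transpose of random quantum states: a short proof via commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fukuda and \'Sniady on the
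partial transpose of a random quantum state: the eigenvalues follow a shifted
semicircle law, and the extreme ones converge to its edges with a large deviation
bound. All three assertions come from one lemma, which uses only Gaussian integration
by parts and the Cauchy--Schwarz inequality. Neither genus counting nor concentration
of measure is needed, and the earlier restriction on the relative size of the two
subsystems disappears. The same method recovers the meander polynomials when the
environment has fixed dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spectrum of the \emph{partial transpose} of a random quantum
state. A separable state on $\C^m\otimes\C^n$ remains positive semidefinite when the
second factor is transposed \cite{Peres}; a state with this property is called
\emph{PPT}. A negative eigenvalue of the partial transpose therefore certifies
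entanglement, and one would like to know where the smallest eigenvalue typically lies.

The setting is as follows. Choose a unit vector uniformly in
$\C^l\otimes\C^m\otimes\C^n$ and trace out the \emph{environment} $\C^l$. This gives a
random state $\rho$ on $\C^m\otimes\C^n$ \cite{ZS}, and $\rho^\Gamma$ denotes its
transpose in the factor $\C^n$. We are mainly interested in $mn\rho^\Gamma$ when
$m\ge n\to\infty$ and $mn/l\to a\in[0,\infty)$.

For subsystems of comparable size, Aubrun \cite{Aubrun} proved by counting index
patterns that the eigenvalues follow a semicircle law on $[1-2\sqrt a,1+2\sqrt a]$ and
that the extreme ones converge to the endpoints. Fukuda and \'Sniady \cite{FS} obtained
the semicircle law for arbitrary $m\geq n$. Assuming $\log m=o(n^{1/6})$, they also
proved convergence of the extreme eigenvalues and a large deviation bound
\cite[Theorems 3.1, 3.2 and 3.4]{FS}. Their proof expands the moments over the symmetric
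group. Reaching the edges then takes a surgery on permutations, the Harer--Zagier
recursion, and a finite difference estimate to handle the normalization of the trace.
The large deviation bound needs, in addition, L\'evy's lemma and a tail bound for Wishart
matrices. Fixed moments have been studied further through permutations, for instance in
\cite{BN,MP,LM}.

We do not expand the moments over permutations. We let the centered, partially
transposed Wishart matrix act by multiplication on polynomials in its Gaussian
variables, and write it as $C+C^*+N$, where $C$ differentiates twice. On polynomials of
low degree $N$ is small and $CC^*$ is nearly the scalar $lmn$. The second fact gives both
the Catalan numbers and the constant $2$ at the edge. Here ``low'' allows degrees up to a
small multiple of $l$. Hence Markov's inequality already gives the large deviation
bound, and the condition $\log m=o(n^{1/6})$ is not needed.

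The general method is not ours. Writing a Gaussian variable as the sum of a creation and
an annihilation operator is classical \cite{Segal}, and the link between large Gaussian
matrices and isometries on Fock space is familiar from free probability and physics
\cite{Voiculescu,HS}. The closest work is that of Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. They bound the norm of a matrix that is
\emph{linear} in Gaussian variables by restricting such operators to polynomials of low
degree and comparing the two orders of a product. Lemma~\ref{lem:linear} below is a simple
instance of their technique. For sums of independent matrices, such as a partially
transposed Wishart matrix, they point to the much heavier universality theory of
\cite{BvH}. Our contribution is Lemma~\ref{lem:key}, which treats this \emph{quadratic}
matrix directly, and the deduction of the bulk, the edges and the tails from it. The
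proofs use none of the results just cited.

Section~\ref{sec:prelim} sets up the model and proves the two lemmas.
Section~\ref{sec:large} deduces the main results,
Theorems~\ref{thm:bulk}, \ref{thm:edge} and~\ref{thm:speed}. Section~\ref{sec:meander},
which is not needed for them, derives the meander theorem of \cite{FS} by the same
method. We close with a remark in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model}

Write $[d]=\{1,\dots,d\}$. The indices $x,x',s$ run over $[m]$, the indices $y,y',t$ over
$[n]$, and $z,z'$ over $[l]$. For $mn\times mn$ matrices we put $\tr=\frac1{mn}\Tr$, and
$\|\cdot\|_\infty$ is the operator norm.

Let $G=(G_{xyz})$ be the $mn\times l$ matrix, with rows $xy$ and columns $z$, whose entries
are independent standard complex Gaussians, $\E|G_{xyz}|^2=1$. Put $W=GG^*$ and $T=\Tr W$.
By polar coordinates, $G/\sqrt T$ is a uniform unit vector independent of $T$, so we may
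take $\rho=W/T$. The variable $T$ is a sum of $lmn$ independent standard exponential
variables; its mean and its variance equal $lmn$. We work with the Hermitian matrix
\begin{equation}\label{eq:X}
X=W^\Gamma-lI,\qquad
X_{xy,x'y'}=\sum_z G_{xy'z}\overline{G}_{x'yz}-l\,\delta_{xx'}\delta_{yy'}.
\end{equation}

\subsection{Derivatives and their adjoints}

Let $\Pol$ be the space of polynomials in the variables $G_\nu,\overline G_\nu$, where
$\nu=xyz$, with inner product $\langle f,h\rangle=\E f\overline h$. Let $\Pol_k$ consist of
those of degree at most $k$ in the $G_\nu$ and at most $k$ in the $\overline G_\nu$. Put
\[
A_\nu=\partial/\partial\overline G_\nu,\qquad B_\nu=\partial/\partial G_\nu .
\]
Gaussian integration by parts says that $\E A_\nu f=\E G_\nu f$ and
$\E B_\nu f=\E\overline G_\nu f$. It gives the adjoints $A_\nu^*=\overline G_\nu-B_\nu$ and
$B_\nu^*=G_\nu-A_\nu$. Thus, as operators on $\Pol$,
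\begin{gather}
G_\nu=A_\nu+B_\nu^*,\qquad \overline G_\nu=B_\nu+A_\nu^*,\label{eq:split}\\
A_\nu A_\mu^*=\delta_{\nu\mu}+A_\mu^*A_\nu,\qquad
B_\nu B_\mu^*=\delta_{\nu\mu}+B_\mu^*B_\nu,\label{eq:ccr}
\end{gather}
and each of $A_\nu,A_\nu^*$ commutes with each of $B_\mu,B_\mu^*$.

The symmetric operator
$\sum_\nu A_\nu^*A_\nu=\sum_\nu(\overline G_\nu A_\nu-B_\nu A_\nu)$ preserves $\Pol_k$. It
multiplies a monomial by its degree in $\overline G$ and adds terms of lower degree, so its
eigenvalues on $\Pol_k$ lie in $\{0,\dots,k\}$. The same holds for $B$. Hence
\begin{equation}\label{eq:number}
\sum_\nu\|A_\nu h\|^2\le k\|h\|^2,\qquad \sum_\nu\|B_\nu h\|^2\le k\|h\|^2
\qquad(h\in\Pol_k).
\end{equation}
We will combine this with the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
\Big|\sum_i\langle u_i,u_{\sigma(i)}\rangle\Big|\le\sum_i\|u_i\|^2
\qquad\text{for any bijection $\sigma$ of the indices.}
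\end{equation}

\subsection{Matrices of derivatives}

A matrix $R=(R_{ij})_{i\in\cI,j\in\cJ}$ of such operators acts on vectors
$f\in\Pol^{\cJ}$, normed by $\|f\|^2=\sum_j\|f_j\|^2$. Its adjoint has entries
$(R^*)_{ji}=(R_{ij})^*$. Define
\[
\|R\|_{(k)}=\sup\big\{\|Rf\|: f\in\Pol_k^{\cJ},\ \|f\|=1\big\}.
\]
If $R$ is symmetric and preserves the finite-dimensional space $\Pol_k^{\cJ}$, this is also
the supremum of $|\langle Rf,f\rangle|$ over the same vectors. If $R$ maps $\Pol_k^{\cJ}$
into $\Pol_k^{\cI}$, then
\begin{equation}\label{eq:adjoint}
\|R\|_{(k)}^2\le\|R^*\|_{(k)}^2\le\|RR^*\|_{(k)},
\end{equation}
because $\|Rf\|^2=\langle f,R^*Rf\rangle\le\|f\|\,\|R^*\|_{(k)}\|Rf\|$ and
$\|R^*f\|^2=\langle RR^*f,f\rangle$.

\begin{lemma}\label{lem:linear}
Let the entries of $D=(D_{ij})_{i\in\cI,j\in\cJ}$ be distinct members of the family
$(A_\nu)$, or distinct members of the family $(B_\nu)$. Then
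\[
\big\|DD^*-|\cJ|\big\|_{(k)}\le k,\qquad \|D\|_{(k)}^2\le|\cJ|+k .
\]
\end{lemma}

\begin{proof}
The operator $DD^*$ is symmetric and preserves $\Pol_k^{\cI}$. For $f$ in this space,
\eqref{eq:ccr}, \eqref{eq:CS} and \eqref{eq:number} give in turn
\[
\big|\langle (DD^*-|\cJ|)f,f\rangle\big|
=\Big|\sum_{i,i',j}\langle D_{ij}f_{i'},D_{i'j}f_i\rangle\Big|
\le\sum_{i,i',j}\|D_{ij}f_{i'}\|^2\le k\|f\|^2 .
\]
The second bound follows from \eqref{eq:adjoint}.
\end{proof}

\subsection{Decomposition of $W^\Gamma$}

Insert \eqref{eq:split} into \eqref{eq:X} and move the adjoints to the left by
\eqref{eq:ccr}. The commutator cancels the term $-l\delta_{xx'}\delta_{yy'}$, so
multiplication by $X$ is the operator
\begin{equation}\label{eq:decomp}
X=C+C^*+N,
\end{equation}
where
\[
C_{xy,x'y'}=\sum_z A_{xy'z}B_{x'yz},\qquad
N_{xy,x'y'}=\sum_z\big(A_{x'yz}^*A_{xy'z}+B_{xy'z}^*B_{x'yz}\big).
\]
The entries of $C$ lower both degrees by one and kill constants. Those of $C^*$ raise each
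degree by at most one. Both $N$ and $CC^*$ are symmetric and preserve $\Pol_k^{mn}$.
Everything in Section~\ref{sec:large} rests on the next lemma.

\begin{lemma}\label{lem:key}
For all positive integers $l,m,n,k$:
\begin{enumerate}
\item[a)] $\|N\|_{(k)}\le m+n+2k$;
\item[b)] $\sum_{x,y,x',y'}\|C_{xy,x'y'}h\|^2\le k(l+k)\|h\|^2$ for every $h\in\Pol_k$;
\item[c)] $\|CC^*-lmn\|_{(k)}\le k(l+m+n+k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\Pol_k^{mn}$.

a) Put $u_{xx'z}=\sum_yA_{xyz}f_{x'y}$ and $v_{yy'z}=\sum_xB_{xyz}f_{xy'}$. Then
\[
\langle Nf,f\rangle=\sum_{x,x',z}\langle u_{xx'z},u_{x'xz}\rangle
+\sum_{y,y',z}\langle v_{yy'z},v_{y'yz}\rangle .
\]
For each $x'$, apply Lemma~\ref{lem:linear} to the matrix $(A_{xyz})$ with rows $xz$ and
columns $y$. Summing over $x'$ gives $\sum\|u_{xx'z}\|^2\le(n+k)\|f\|^2$. In the same way
$\sum\|v_{yy'z}\|^2\le(m+k)\|f\|^2$. Now use \eqref{eq:CS}.

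b) Fix $x',y$. Apply Lemma~\ref{lem:linear} to the matrix $(A_{xy'z})$ with rows $xy'$ and
columns $z$, acting on the vector $(B_{x'yz}h)_z$:
\[
\sum_{x,y'}\|C_{xy,x'y'}h\|^2\le(l+k)\sum_z\|B_{x'yz}h\|^2 .
\]
Sum over $x',y$ and use \eqref{eq:number}.

c) By \eqref{eq:ccr}, the entry $(CC^*)_{xy,x'y'}=\sum_{s,t}C_{xy,st}(C_{x'y',st})^*$ equals
\[
\sum_{z,z'}\Big(n\,\delta_{xx'}\delta_{zz'}+\sum_tA_{x'tz'}^*A_{xtz}\Big)
\Big(m\,\delta_{yy'}\delta_{zz'}+\sum_sB_{sy'z'}^*B_{syz}\Big).
\]
Multiplying out, we find
\begin{align*}
\langle(CC^*-lmn)f,f\rangle
={}& m\sum_{x,x',y,t,z}\langle A_{xtz}f_{x'y},A_{x'tz}f_{xy}\rangle\\
&+n\sum_{x,y,y',s,z}\langle B_{syz}f_{xy'},B_{sy'z}f_{xy}\rangle\\
&+\sum_{x,y,x',y',s,t}\langle C_{xy,st}f_{x'y'},C_{x'y',st}f_{xy}\rangle .
\end{align*}
Each sum has the form \eqref{eq:CS}. By \eqref{eq:number} the first two sums have modulus
at most $k\|f\|^2$, and by b) the third has modulus at most $k(l+k)\|f\|^2$.
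\end{proof}

We also let operators act, column by column, on $mn\times mn$ matrices $F$ with entries in
$\Pol$. For these we use the inner product $\langle F,F'\rangle=\E\tr F{F'}^*$. Then
$\|I\|=1$ and $\|\tr F\|\le\|F\|$, and $\|RF\|\le\|R\|_{(k)}\|F\|$ if the entries of $F$ lie
in $\Pol_k$.

\begin{corollary}\label{cor:moments}
For all positive integers $l,m,n,k$ we have
$\E\tr\big[(mn\rho^\Gamma-I)^{2k}\big]\le r_k^{2k}$, where
\[
r_k=\frac{2\sqrt{lmn+k(l+m+n+k)}+m+n+2k}{l}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:decomp}, \eqref{eq:adjoint} and Lemma~\ref{lem:key}, $\|X\|_{(k)}\le lr_k$.
The entries of $X^j$ lie in $\Pol_k$ for $j\le k$, so
$\E\tr X^{2k}=\|X^kI\|^2\le(lr_k)^{2k}$. Since $T$ is independent of $\rho$,
\[
\E[X\mid\rho]=(\E T)\rho^\Gamma-lI=l\,(mn\rho^\Gamma-I).
\]
On Hermitian matrices $H\mapsto\tr H^{2k}$ is a power of a norm, hence convex. Jensen's
inequality completes the proof.
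\end{proof}

\section{The case when all three spaces are large}\label{sec:large}

Throughout this section $m=m_n$ and $l=l_n$ satisfy
\begin{equation}\label{eq:regime}
m\ge n,\qquad \frac{mn}{l}\to a\in[0,\infty)\qquad\text{as }n\to\infty .
\end{equation}
In particular $l\ge n^2/(a+1)$ for large $n$, and $(m+n)/l\to0$. Almost sure statements
will come from summable probability bounds, so the joint law of the states for different
$n$ is irrelevant.

\subsection{The limiting distribution}

Let $\SC_{M,\sigma}$ be the semicircular distribution with mean $M$ and standard deviation
$\sigma$. Its support is $[M-2\sigma,M+2\sigma]$, and $\SC_{M,0}=\delta_M$. The $p$-th moment
$\gamma_p$ of $\SC_{0,1}$ is the number of balanced sequences of $p$ brackets: a Catalan
number for even $p$, and zero for odd $p$.

\begin{thm}\label{thm:bulk}
Under \eqref{eq:regime}, the empirical eigenvalue distribution of $mn\rho^\Gamma$ almost
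surely converges weakly to $\SC_{1,\sqrt a}$.
\end{thm}

\begin{proof}
Fix $p\geq1$; implied constants may depend on $p$ and on $\sup_n mn/l$. Put
$Y=X/\sqrt{lmn}$ and $S=C/\sqrt{lmn}$. Lemma~\ref{lem:key} and \eqref{eq:regime} give
\[
\|Y-S-S^*\|_{(p)}=O(1/n),\qquad \|SS^*-1\|_{(p)}=O(1/n),
\]
and then $\|S\|_{(p)}$ and $\|S^*\|_{(p)}$ are $O(1)$ by \eqref{eq:adjoint}. All matrices
below have entries in $\Pol_p$. So, up to an error of norm $O(1/n)$, the matrix $Y^p$ is the
sum of the $2^p$ words of length $p$ in $S,S^*$, applied to $I$. At the same cost we may
delete factors $SS^*$ from each word until it has the form $(S^*)^iS^j$.

Read $S$ as an opening bracket and $S^*$ as a closing one. Exactly $\gamma_p$ words become
empty, and each contributes $1$ to $\tr Y^p$. A word with $j>0$ kills $I$. Any other word
yields a matrix $S^*F$ with $\|F\|=O(1)$. Its trace $h=\tr(S^*F)\in\Pol_p$ satisfies, by
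Lemma~\ref{lem:key}\,b),
\begin{equation}\label{eq:trace}
\|h\|^2=\langle S^*F,hI\rangle=\langle F,S(hI)\rangle
\le\|F\|\,\frac{\sqrt{p(1+p/l)}}{mn}\,\|h\|,
\end{equation}
so $\|h\|=O(1/n)$. We have shown that
\[
\E\,|\tr Y^p-\gamma_p|^2=O(n^{-2}).
\]

Moreover $\E\,|T/(lmn)-1|^2=1/(lmn)\le n^{-2}$, and
\[
mn\rho^\Gamma=\frac{lmn}{T}\Big(I+\sqrt{\frac{mn}{l}}\;Y\Big).
\]
By Chebyshev's inequality, each moment $\tr[(mn\rho^\Gamma)^p]$ therefore differs from the
$p$-th moment of $\SC_{1,\sqrt a}$ by more than a fixed $\eta>0$ with probability
$O(n^{-2})$. By the Borel--Cantelli lemma all moments converge almost surely. The limit has
compact support, so weak convergence follows.
\end{proof}

\subsection{The extreme eigenvalues}

\subsubsection{Convergence to the edges}

No relation between $m$ and $n$ other than $m\ge n$ is assumed in the next theorem.

\begin{thm}\label{thm:edge}
Under \eqref{eq:regime}, the smallest and largest eigenvalues of $mn\rho^\Gamma$ converge
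almost surely to $1-2\sqrt a$ and $1+2\sqrt a$, respectively.
\end{thm}

\begin{proof}
The bound of Theorem~\ref{thm:speed} below is summable in $n$. Hence
$\limsup_n\|mn\rho^\Gamma-I\|_\infty\le2\sqrt a$ almost surely. By Theorem~\ref{thm:bulk},
almost surely every neighborhood of either endpoint contains an eigenvalue for all large
$n$.
\end{proof}

\subsubsection{Large deviations}

We treat both ends of the spectrum together.

\begin{thm}\label{thm:speed}
Assume \eqref{eq:regime} and put $c=\frac{1}{256(1+2\sqrt a)}$. For every
$0<\epsilon\le1$ and all sufficiently large $n$,
\[
\Pr\big\{\|mn\rho^\Gamma-I\|_\infty\ge2\sqrt a+\epsilon\big\}\le\exp\{-c\,\epsilon^2l\}.
\]
\end{thm}

\begin{proof}
Put $u=2\sqrt a+\epsilon$, $\delta=2c\epsilon u$ and $k=\lceil\delta l\rceil$. As
$u\le1+2\sqrt a$, we have $\delta\le\epsilon\min\{u,1\}/128$. Thus $2\delta<\epsilon/4$ and
\[
4(a+\delta+\delta^2)\le4a+\epsilon u/16\le(2\sqrt a+\epsilon/4)^2 .
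\]
Consequently
\[
\lim_{n\to\infty}r_k=2\sqrt{a+\delta+\delta^2}+2\delta<u-\epsilon/2 .
\]
For large $n$, Markov's inequality and Corollary~\ref{cor:moments} now give
\[
\Pr\big\{\|mn\rho^\Gamma-I\|_\infty\ge u\big\}\le mn\Big(\frac{r_k}{u}\Big)^{2k}
\le mn\,e^{-k\epsilon/u}\le mn\,e^{-2c\epsilon^2l}.
\]
Finally, $mn=O(l)$, so $mn\le e^{c\epsilon^2l}$ for large $n$.
\end{proof}

\subsubsection{The PPT threshold and other remarks}

Aubrun's threshold $l=4mn$ thus holds however unbalanced the two growing subsystems are.
If $a<1/4$, then $\rho$ is PPT outside an event of probability exponentially small in $l$.
If $a>1/4$, then almost surely $\rho$ is not PPT for large $n$.

In Theorem~\ref{thm:speed}, how large $n$ must be depends on $\epsilon$. The statement of
\cite[Theorem 3.4]{FS} places its threshold before $\epsilon$, but the proof there also
chooses it after $\epsilon$. This order is forced, since \eqref{eq:regime} prescribes no
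rate. Indeed, apply Theorem~\ref{thm:bulk} with $(\sqrt a+1/j)^2$ in place of $a$. It
provides dimensions with $m=n$ arbitrarily large, $l\ge j^3$ and
$|mn/l-(\sqrt a+1/j)^2|\le1/j$, for which the smallest eigenvalue is below
$1-2\sqrt a-1/j$ with probability at least $1/2$. As $j\to\infty$ these dimensions satisfy
\eqref{eq:regime}, whereas for $\epsilon=1/j$ we have $\epsilon^2l\to\infty$.

The inequality $\Pr\{\|mn\rho^\Gamma-I\|_\infty\ge u\}\le mn(r_k/u)^{2k}$, on the other
hand, holds for all dimensions, all $k\ge1$ and all $u>0$.

\section{The case when the environment has fixed dimension: meanders}\label{sec:meander}

Let $\NC_2(2q)$ be the set of noncrossing pairings of $[2q]$. Drawing one such pairing
$\sigma_1$ above a line and another, $\sigma_2$, below it produces some number
$L(\sigma_1,\sigma_2)$ of closed loops. The \emph{meander polynomial} \cite{DGG} is
\[
M_q(l)=\sum_{\sigma_1,\sigma_2\in\NC_2(2q)}l^{L(\sigma_1,\sigma_2)}.
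\]

\begin{thm}[{Fukuda, \'Sniady \cite[Theorem 4.2]{FS}}]\label{thm:meander}
Fix $l$ and $q$. If $n\to\infty$ and $m/n\to1$, then
$\E\tr\big[(lm\rho^\Gamma)^{2q}\big]\to M_q(l)$.
\end{thm}

The original proof is already brief. We include another because it needs no geodesics in
the symmetric group. It passes through a product of two traces, as in the matrix model of
Di Francesco \cite{DF}, and the limit of each trace is a case of Voiculescu's theorem
\cite{Voiculescu}, which we read off from Lemma~\ref{lem:linear}.

\begin{proof}
Let $\bG_z$ be the $m\times n$ matrix $(G_{xyz})_{x,y}$. With subscripts taken modulo $2q$,
the trace of $(W^\Gamma)^{2q}$ is the sum over all indices of
$\prod_iG_{x_iy_{i+1}z_i}\overline G_{x_{i+1}y_iz_i}$. Separating the factors according to
the parity of the subscript of $x$ gives
\begin{equation}\label{eq:twotraces}
\Tr\big[(W^\Gamma)^{2q}\big]=\sum_{\mathbf z\in[l]^{2q}}
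\Tr\big(\bG_{z_1}\bG_{z_2}^*\cdots\bG_{z_{2q}}^*\big)\,
\Tr\big(\bG_{z_1}^*\bG_{z_2}\cdots\bG_{z_{2q}}\big).
\end{equation}
Let $\kappa(\mathbf z)$ count the pairings in $\NC_2(2q)$ that join only positions with equal
values of $z$. We claim that each of the two traces, divided by $n^{q+1}$, tends to
$\kappa(\mathbf z)$ in $L^2$.

Put $\bA_z=n^{-1/2}(A_{xyz})_{x,y}$ and $\bB_z=n^{-1/2}(B_{xyz})_{y,x}$. By
\eqref{eq:split},
\[
n^{-1/2}\bG_z=\bA_z+\bB_z^*,\qquad n^{-1/2}\bG_z^*=\bB_z+\bA_z^* .
\]
Apply Lemma~\ref{lem:linear} to $(A_{xyz})$ with rows $xz$, and to $(B_{xyz})$ with rows
$yz$. It shows that $\bA_z\bA_{z'}^*$ and $\bB_z\bB_{z'}^*$ both equal $\delta_{zz'}+o(1)$ in
the norm $\|\cdot\|_{(2q)}$.

Now argue as for Theorem~\ref{thm:bulk}, with traces and matrix norms normalized by
$\frac1n\Tr$. Expand the product into words and apply them to the identity matrix. Because
$\bG$ and $\bG^*$ alternate, an unstarred letter followed by a starred one is always
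$\bA_z\bA_{z'}^*$ or $\bB_z\bB_{z'}^*$. Replace it by $\delta_{zz'}$; the alternation
survives, so we may repeat. The words that become empty contribute $\kappa(\mathbf z)+o(1)$.
A nonempty remainder either kills the identity or begins with a starred letter. In the
latter case its normalized trace has norm $O(1/n)$, by the computation \eqref{eq:trace} with
\eqref{eq:number} in place of Lemma~\ref{lem:key}\,b). This proves the claim.

Hence \eqref{eq:twotraces} yields
$\E\tr[(W^\Gamma/n)^{2q}]\to\sum_{\mathbf z}\kappa(\mathbf z)^2$. This sum is $M_q(l)$,
because $\mathbf z$ is compatible with both $\sigma_1$ and $\sigma_2$ exactly when it is
constant on each loop. Finally, $W^\Gamma/n=\frac{T}{lmn}\cdot lm\rho^\Gamma$, the two factors
are independent, and
$\E\big[(T/(lmn))^{2q}\big]=\prod_{i=0}^{2q-1}\big(1+\frac{i}{lmn}\big)\to1$.
\end{proof}

\section{Concluding remark}\label{sec:conclusion}

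The decomposition \eqref{eq:decomp} also shows why transposing one factor turns the
Mar\v{c}enko--Pastur law into a semicircle. When $n=1$ nothing is transposed. For
$k\ll\min\{l,m\}$ the bound $r_k$ is then close to $2\sqrt{m/l}+m/l$, which is the distance
from $1$ to the upper Mar\v{c}enko--Pastur edge; the second term comes from $N$. After the
partial transpose of a system of dimension $mn$, the size of $C$ is still $\sqrt{lmn}$, but
that of $N$ is only $m+n$ rather than $mn$. When both subsystems are large, only $C+C^*$
remains.

\end{document}
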